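\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}[lemma]{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\BC}{\mathcal{L}}
\newcommand{\Mul}{\mathsf{M}}
\newcommand{\GoingDown}{\texttt{GoingDown}}
\newcommand{\BaseCase}{\texttt{BaseCase}}
\newcommand{\GoingUp}{\texttt{GoingUp}}
\newcommand{\StdGens}{\texttt{StandardGenerators}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
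\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Constructive Recognition of Special Linear Groups\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Las Vegas algorithm which, for a group of matrices containing
$\SL(d,q)$, writes standard generators of $\SL(d,q)$ as a straight-line program
in the given generators. It applies to all $d\ge2$ and all $q$. It takes a
bounded number of random elements and
$O(d^\omega+d\log d\log\log d\log q+\log^2q)$ field operations, where $\omega$
is an exponent for matrix multiplication, and it needs no discrete logarithm
oracle. This improves on the complexity that Horn, Niemeyer, Praeger and
Rademacher conjectured for their algorithm.
\end{abstract}

\section{Introduction}

In 1988 Neub\"user asked how to decide efficiently whether given $d\times d$
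matrices over $\F_q$ generate a group containing $\SL(d,q)$. Neumann and
Praeger \cite{NeuP} found the first solution, and the later algorithm of
Niemeyer and Praeger \cite{NP98} examines only $O(\log\log d)$ random elements.
To compute with the group one needs more than a positive answer.
\emph{Constructive recognition} asks for a fixed set of \emph{standard
generators} as words in the given matrices. These in turn allow any element of
$\SL(d,q)$ to be written as such a word \cite{NPPR}.

Early constructive algorithms \cite{CLG,KS} have running time polynomial in $q$
rather than in $\log q$. Those of Leedham-Green and O'Brien \cite{LGO} and of
Dietrich, Leedham-Green, L\"ubeck and O'Brien \cite{DLLO} run in polynomial time
given a discrete logarithm oracle, which enters through the treatment of
$\SL(2,q)$ in \cite{CLGO}. For fixed $q$ their bounds are roughly $d^4$ field
operations, in addition to the cost of random elements.

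Building on ideas of Neunh\"offer and Seress, Horn, Niemeyer, Praeger and
Rademacher \cite{HNPR} designed a faster algorithm for $d\ge4$, based on stingray
elements; see also \cite{Rad}. Their main theorem states that it is a correct
one-sided Monte Carlo algorithm, and they conjecture that its complexity is
\begin{equation}\label{eq:conj}
O\Bigl(d^3\log d+d^2\log d\log\log d\log q+\frac{\log d}{\log\log d}\,\xi+\zeta(q)\Bigr).
\end{equation}
Here $\xi$ is the cost of a random element, and $\zeta(q)$ is the cost of
recognising $\SL(4,q)$, for which they use discrete logarithms. Towards an
analysis of such algorithms, Glasby, Niemeyer and Praeger \cite{GNP} recently
showed that $O(\log d)$ random elements suffice to construct a naturally embedded
classical subgroup of degree $O(\log d)$.

We prove the following theorem. Here $2<\omega\le3$ is any number such that
$d\times d$ matrices can be multiplied with $O(d^\omega)$ field operations, and
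an MSLP is a straight-line program with memory (Section~\ref{sec:mslp}).

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\SL(d,q)\le G=\langle X\rangle\le\GL(d,q)$ and let
$\epsilon\in(0,1)$. There is a Las Vegas algorithm which, with probability at
least $1-\epsilon$, returns a base change matrix $\BC$ and an MSLP that evaluates
in $X^\BC$ to the standard generators of $\SL(d,q)$. It makes
$O(\log(2/\epsilon))$ runs, each costing
\begin{equation}\label{eq:main}
O\bigl(d^\omega+d\log d\log\log d\log q+\xi+\log^2q\bigr)
\end{equation}
operations. Apart from the instructions for $O(1)$ random elements, the MSLP has
length $O(d\log q+\log^2q)$. No oracle for discrete logarithms or integer
factorisation is used.
\end{theorem}

Compared with \eqref{eq:conj}, the first term drops from $d^3\log d$ to
$d^\omega$, the second drops by a factor $d$, the number of random elements
becomes bounded, and $\zeta(q)$ is replaced by $\log^2q$. For fixed $q$, a run
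costs a bounded number of random elements and $O(d^\omega)$ further operations.
Our algorithm differs from that of \cite{HNPR}, and we make no claim about the
complexity of the latter. Since an output is correct whatever the input group,
we also obtain an answer to Neub\"user's question from boundedly many random
elements.

\begin{corollary}\label{cor:test}
For arbitrary $G=\langle X\rangle\le\GL(d,q)$, the algorithm of
Theorem~\ref{thm:main} is a one-sided Monte Carlo test, of the same cost, for
whether $G$ contains $\SL(d,q)$. Each positive answer is certified by the MSLP.
\end{corollary}

We keep the three stages of \cite{HNPR} but carry out each differently. On the
way down, we show that the product of a stingray element and a random conjugate
behaves like a random matrix, and we take many conjugating elements from the
powers of one. On the way up, we replace the $\log d$ doubling steps of
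\cite{HNPR} by the observation that a companion matrix differs from a monomial
matrix by one transvection.

That $\SL(2,q)$ can be handled in polynomial time without discrete logarithms is
due to Kantor and Kassabov \cite{KK} for even $q$, and to Borovik and
Yal\c{c}\i nkaya \cite{BY} for odd $q$, even for black box groups. Our base case
uses their ideas, notably the passage to $\PGL(2,q)$ and the projective plane of
involutions from \cite{BY}. Our contribution there is a short version for the
natural representation that costs $O(\log^2q)$. Other borrowed ideas are credited
where they occur. The generation theorem of \cite{GNP}, which we use in degree
$10$, depends on the classification of finite simple groups.

\section{Preliminaries}

We fix the following notation.
\begin{itemize}
\item $q=p^f$ with $p$ prime, and $(b_1,\dots,b_f)$ is an $\F_p$-basis of $\F_q$.
\item $V=\F_q^d$ consists of row vectors, and linear forms are column vectors.
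We write $x^g=g^{-1}xg$ and $[g,x]=g^{-1}x^{-1}gx$.
\item $E_{i,j}(\lambda)$ is the identity matrix with an extra entry $\lambda$ in
position $(i,j)$.
\item If $w\phi=0$, then $T(\phi,w)=I+\phi w$. Thus
$T(\phi,w)T(\phi,w')=T(\phi,w+w')$ and $T(\phi,w)^g=T(g^{-1}\phi,wg)$.
\item Logarithms are to base $2$, and $\Mul(n)=n\log n\log\log n$. Inside $O(\cdot)$,
logarithms are taken to be at least $1$.
\item A \emph{primitive prime divisor} of $q^m-1$ is a prime modulo which $q$ has
order $m$. By Zsigmondy's theorem one exists if $m>6$.
\end{itemize}
Implied constants do not depend on $d$, $q$ or $X$. In particular, a probability
is $\Omega(1)$ if it is at least an absolute positive constant.

\begin{definition}[\cite{HNPR}]\label{def:std}
The \emph{standard generators} of $\SL(d,q)$ with respect to a basis
$v_1,\dots,v_d$ are the $E_{1,2}(b_i)$ and $E_{2,1}(b_i)$ for $1\le i\le f$,
together with $z_1$ and $z_2$, where
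\begin{align*}
z_1&\colon\ v_1\mapsto(-1)^{d-1}v_d,\quad v_i\mapsto v_{i-1}\ (i\ge2),\\
z_2&\colon\ v_1\mapsto v_1,\quad v_2\mapsto(-1)^{d}v_d,\quad v_i\mapsto v_{i-1}\ (i\ge3).
\end{align*}
\end{definition}

A subgroup is a \emph{stingray embedded} $\SL(n,q)$ if it equals $\SL(U)\times1_{U'}$
for some decomposition $V=U\oplus U'$ with $\dim U=n$.

\begin{remark}[Operations]\label{rem:ops}
We count arithmetic operations, comparisons and random choices in $\F_q$. Each of
the following also counts as one operation: reading a coordinate with respect to
$(b_i)$, or a binary digit of one; updating a counter; writing an instruction of
an MSLP. A vector in $\F_p^f$ can be stored as one element of $\F_q$. Hence
Gaussian elimination on $O(f)$ such vectors costs $O(f^2)$ operations, after which
coordinates with respect to a new $\F_p$-basis cost $O(f)$ per element.
\end{remark}

\begin{remark}[Random elements]\label{rem:random}
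\emph{Random elements} of a group $K$ are independent, and take each value with
probability between $1/(2|K|)$ and $2/|K|$. As usual, we assume that a random
element of $G$, with an MSLP from $X$, costs $\xi$ operations. When a step draws
boundedly many random elements, we may assume that they are exactly uniform, as
this changes probabilities only by a bounded factor.
\end{remark}

We use the following known results.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:lin} For an $n\times n$ matrix $g$ and a vector $v$, each of the
following costs $O(n^\omega)$ operations: the inverse of $g$, its characteristic
polynomial \cite{NPe}, and the sequence $v,vg,\dots,vg^{n}$
\cite[Corollary~4.2]{NPV}.

\item\label{F:ddf} For a monic $\chi\in\F_q[t]$ of degree $n$, let $\chi_k$ be the
product of its irreducible factors of degree $k$, with multiplicities. All
$\chi_k$ can be found with $O(n^\omega+\Mul(n)\log q)$ operations. Indeed, compute
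$t^q\bmod\chi$, then the matrix of $y\mapsto y^q$ on $\F_q[t]/(\chi)$, and then all
$t^{q^k}\bmod\chi$ for $k\le n$ by \ref{F:lin}. What remains is $O(n)$ gcds and
modular $n$th powers, each of cost $O(\Mul(n)\log n)$; see \cite[Chapter~14]{GG}.

\item\label{F:dixon} (Dixon \cite{Dix}.) Given two generators of a group $K$ of
order at most $2^l$, one can set up, with $O(l^2)$ group operations and with
probability at least $1/2$, a source of random elements of $K$ that uses $O(l)$
group operations per element.

\item\label{F:tori} (\cite[Theorem~1.3]{NP10}, applied to $\GL(n,q)$.) The
eigenvalues of a uniform $n\times n$ matrix of determinant $\delta\ne0$ are
distributed as follows. Let $n_1,\dots,n_k$ be the cycle lengths of a uniform
permutation of $n$ points. Choose $\alpha_i\in\F_{q^{n_i}}^\times$ uniformly, subject to
the product of their norms being $\delta$. Take all $\alpha_i^{q^j}$ with $0\le j<n_i$.

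\item\label{F:char} If $A\in\GL(m,q)$ is irreducible, then every irreducible complex
character has value $0$, or a sum of at most $m$ roots of unity, at $A$
\cite[Proposition~4.7]{LRS}.
\end{enumerate}

The next lemma says that a short trajectory of a random matrix looks like a
sequence of independent vectors. This principle is well known; see for instance
\cite{EJ}.

\begin{lemma}\label{lem:traj}
Let $g$ be uniform in a coset of $\SL(n,q)$ in $\GL(n,q)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v\ne0$, then $v,vg,\dots,vg^{n-1}$ is a basis with probability at least
$1/2$. Given this, $vg$ is uniform outside $\langle v\rangle$ when $n\ge2$. The same
holds for linear forms.
\item Let $\Psi$ be an $m\times n$ matrix of rank $m$, where $(2k+1)m<n$. Any event
concerning the $2k$ matrices $\Psi g^{\pm1},\dots,\Psi g^{\pm k}$ has probability at
least $\pi-q^{(2k+1)m-n}$, where $\pi$ is its probability for independent uniform
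$m\times n$ matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
If $l<n$, then $g$ maps $l$ given independent vectors to $l$ prescribed independent
vectors with probability $1/\prod_{i=0}^{l-1}(q^n-q^i)$. So in (a) all bases
beginning with $v$ are equally likely. For $n\ge2$ their total probability is
$(q^n-q^{n-1})/(q^n-1)\ge1/2$.

For (b), let $\Psi_0=\Psi$, and let $\Psi_i$ for $0<|i|\le k$ be matrices such that
all $(2k+1)m$ rows are linearly independent. The event that $\Psi g^i=\Psi_i$ for all
$i$ says that $\Psi_ig=\Psi_{i+1}$ for $-k\le i<k$. Its probability is therefore at
least $q^{-2kmn}$, which is the probability of this tuple under independent uniform
choice. Under that choice the rows are dependent with probability less than
$q^{(2k+1)m-n}$.
\end{proof}

\section{MSLP}\label{sec:mslp}

A \emph{straight-line program with memory} (MSLP) \cite{NPPR} works on a list of
slots, the first of which hold the elements of $X$. An instruction copies a slot,
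stores a product or an inverse in a slot, or displays some slots. The
\emph{length} is the number of instructions. We place no restriction on the number
of slots.

Our algorithm extends a single MSLP as it proceeds. An element is \emph{known} if
the program written so far computes it. Any power $y^k$ of a known element can be
made known with $O(\log k)$ instructions. Writing instructions does not require
evaluating them, and we evaluate only those $d\times d$ matrices that we mention
explicitly. An MSLP that computes $y$ from $X$ computes $y^\BC$ from $X^\BC$, so we
may change basis freely.

\begin{definition}\label{def:rec}
An element is \emph{cheap} if it can be made known with $O(\log q)$ further
instructions, found with $O(\log q)$ operations. A stingray embedded subgroup
$H=\SL(P)\times1_F$ with $\dim P=2$ is \emph{recognised} if we have bases of $P$ and
$F$, and every element of $H$, specified by its matrix on $P$, is cheap.
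\end{definition}

\section{Outline of the algorithm}

Let $d_0>10$ be a sufficiently large absolute constant. The algorithm has three
subalgorithms, named after their counterparts in \cite{HNPR}.

\subsection*{\GoingDown\ algorithm}
For $d\ge d_0$, this uses three random elements of $G$ to find two generators of a
stingray embedded $\SL(10,q)$. See Theorem~\ref{thm:down}.

\subsection*{\BaseCase\ algorithm}
This takes random elements of a group between $\SL(n,q)$ and $\GL(n,q)$, where
$n<d_0$, and returns a recognised stingray embedded $\SL(2,q)$. See
Theorem~\ref{thm:base}.

\subsection*{\GoingUp\ algorithm}
For $d\ge3$, this takes a recognised $\SL(2,q)$ and three more random elements of
$G$, and makes standard generators known. See Theorem~\ref{thm:up}.

\subsection*{\StdGens\ algorithm}
One \emph{run} consists of the following steps. It returns \texttt{fail} as soon as
any test fails.
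\begin{enumerate}[label=(\arabic*)]
\item If $d<d_0$, put $K=G$. Otherwise let $K$ be the group returned by \GoingDown,
written in degree $10$, and set up a source of random elements of $K$ by \ref{F:dixon}.
\item Apply \BaseCase\ to $K$, obtaining a recognised subgroup $H$ of $G$.
\item If $d=2$, the standard generators lie in $H$; make them known. Otherwise apply
\GoingUp.
\item Return the MSLP and the inverse $\BC$ of the matrix with rows $v_1,\dots,v_d$,
the final basis.
\end{enumerate}

\section{Stingray elements}

\begin{definition}
Let $m\ge2$. An element $s\in\GL(V)$ is an \emph{$m$-stingray element} if
$V=W_s\oplus E_s$, where $s$ is the identity on $E_s$ and acts irreducibly on the
$m$-dimensional space $W_s$. It is a \emph{ppd} $m$-stingray element if, moreover, a
primitive prime divisor of $q^m-1$ divides its order. A pair $(s,s')$ of
$m$-stingray elements is \emph{split} if $V=W_s\oplus W_{s'}\oplus(E_s\cap E_{s'})$.
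\end{definition}

We store $s$ through its \emph{data} $(\Psi,\Phi,A)$. The rows of the $m\times d$
matrix $\Psi$ are a basis of $W_s$, the matrix of $s$ in this basis is $A$, and the
$d\times m$ matrix $\Phi$ satisfies $\Psi\Phi=I$ and $E_s\Phi=0$. Thus
$s=I+\Phi(A-I)\Psi$, and $s^g$ has data $(\Psi g,g^{-1}\Phi,A)$.

Niemeyer and Praeger \cite{NP14} estimated, for each $m$, the proportion of elements
that power to an $m$-stingray element. Letting $m$ vary gives a constant proportion.

\begin{lemma}\label{lem:find}
Let $d\ge d_0$. From one random element of $G$ we can, with probability $\Omega(1)$,
make known an $m$-stingray element $s$ of determinant $1$, with $\log d<m\le2\log d$
and $5\nmid m$, and find its data. This takes $O(d^\omega+\Mul(d)\log q)$ operations
and $O(d\log q)$ instructions.
\end{lemma}

\begin{proof}
Let $g$ be the random element and $\chi$ its characteristic polynomial, and compute
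the $\chi_k$ by \ref{F:lin} and \ref{F:ddf}. Let $\mathcal I$ be the set of integers $m$
allowed in the statement. Consider each $m\in\mathcal I$ such that $\deg\chi_m=m$ and
$\chi_k=1$ for all larger multiples $k$ of $m$. Put
\[
\mathcal D=\{k\ne m:\chi_k\ne1\},\qquad
B=p^{\lceil\log_pd\rceil}\prod_{k\in\mathcal D}(q^k-1),\qquad Q=\chi/\chi_m .
\]
Then $s=g^B$ is the identity on $\ker Q(g)$, and $\det s=1$ since $q-1$ divides $B$.
As $\sum_{k\in\mathcal D}k\le d$, making $s$ known takes $O(d\log q)$ instructions.

On $W=\ker\chi_m(g)$ the element $s$ acts as $t^B$ does on the field
$\F_q[t]/(\chi_m)$. In this field each $k$ may be reduced modulo $m$, and
$|\mathcal D|\le\sqrt{2d}$. So we can compute $t^B$, and test whether it has degree $m$,
with $\sqrt d\,(\log d)^{O(1)}\log q$ operations. We keep the first $m$ that passes.

For a uniform $v\in V$, the vector $w=vQ(g)$ is uniform in $W$, and \ref{F:lin} yields
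it. If $w\ne0$, take $w,wg,\dots,wg^{m-1}$ as the rows of $\Psi$. Dually we get a basis
$\Phi_0$ of the forms vanishing on $\ker Q(g)$, and we put $\Phi=\Phi_0(\Psi\Phi_0)^{-1}$.

It remains to show that some $m$ passes with probability $\Omega(1)$. Use
\ref{F:tori}. Let $\mathcal E_m$ be the event that the permutation has exactly one cycle
of length divisible by $m$, and that this cycle has length $m$. The proportion of
permutations of $n$ points with no cycle length divisible by $m$ is the coefficient
of $t^n$ in $(1-t^m)^{1/m}/(1-t)$, namely $\prod_{1\le i\le n/m}(1-\frac1{im})$. Hence,
for distinct $m,m'\in\mathcal I$,
\[
\frac1m\ge\Pr(\mathcal E_m)\ge\frac1m\exp\Bigl(-\frac{2(1+\ln d)}m\Bigr)\ge\frac{\exp(-2)}m,
\qquad \Pr(\mathcal E_m\cap\mathcal E_{m'})\le\frac1{mm'} .
\]
For large $d$ the sum $\sum_{m\in\mathcal I}1/m$ lies between $1/2$ and $1$. So the number
of events $\mathcal E_m$ that occur has mean $\Omega(1)$ and second moment at most $2$.
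By the Cauchy--Schwarz inequality it is positive with probability $\Omega(1)$.

Given a permutation in $\mathcal E_m$, the eigenvalue $\alpha$ attached to the $m$-cycle
is uniform in $\F_{q^m}^\times$. With probability at least $1/2$ its order is divisible
by a given primitive prime divisor $\ell$ of $q^m-1$. No other eigenvalue has degree
divisible by $m$, so $\ell\nmid B$, and $\alpha^B$ has degree $m$.
\end{proof}

We now study a stingray element together with a conjugate. For $m\times m$ matrices
$Y$ and $Z$ put
\begin{equation}\label{eq:S}
\Gamma=\mat IZYI,\qquad S_1=\mat A0{Y(A-I)}I,\qquad S_2=\mat I{Z(A-I)}0A .
\end{equation}

\begin{lemma}\label{lem:pair}
Let $s$ have data $(\Psi,\Phi,A)$, let $g\in\GL(V)$, and put $Y=\Psi g\Phi$ and
$Z=\Psi g^{-1}\Phi$. If $\Gamma$ is invertible, then $(s,s^g)$ is split, and $s$ and
$s^g$ act on $W_s\oplus W_sg$ by $S_1$ and $S_2$. If $1$ is not an eigenvalue of
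$S_1S_2$, then $\Gamma$ is invertible.
\end{lemma}

\begin{proof}
The matrix $\Gamma$ pairs the rows of $\Psi$ and $\Psi g$ with the columns of $\Phi$ and
$g^{-1}\Phi$, whose common kernel is $E_s\cap E_sg$. This gives the decomposition. The
matrices $S_1$ and $S_2$ are read off from the data of $s$ and $s^g$. If $x\Gamma=0$,
then $xS_1=x=xS_2$, which proves the last claim.
\end{proof}

Call a monic polynomial of degree $2m$ \emph{good} if it has constant term $1$ and
equals $Q_1Q_2$, where $Q_1$ and $Q_2$ are irreducible of degrees $5$ and $2m-5$, and
the roots $\alpha$ of $Q_1$ satisfy $\alpha^{5(q-1)}\ne1$.

\begin{proposition}\label{prop:product}
Let $m$ be sufficiently large, let $A\in\SL(m,q)$ be irreducible, and let $Y$ and $Z$
be independent uniform $m\times m$ matrices. Then the characteristic polynomial of
$S_1S_2$ is good with probability $\Omega(1/m)$.
\end{proposition}

\begin{proof}
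\emph{Step 1: a normal form.} The matrices $Y_1=Y(A-I)$ and $Z_1=Z(A-I)$ are again
independent and uniform. We condition on $Y_1$ being invertible, which has
probability more than $1/4$. Conjugating by $\diag(I,Y_1)$ and then by
$\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)$ transforms
\[
S_1S_2=\mat A{AZ_1}{Y_1}{Y_1Z_1+A}\quad\text{into}\quad
R(C,D)=\mat0{-C}ID,
\]
where $C=AA^{Y_1}$ and $D=A+A^{Y_1}+Z_1Y_1$. Here $D$ is uniform and independent of $C$.
We may conjugate $C$ and $D$ by a common independent uniform element of $\GL(m,q)$.
Then $C$ is the product of two independent uniform conjugates of $A$, and $D$ is
still uniform and independent of $C$.

\emph{Step 2: $C$ is almost uniform in $\SL(m,q)$.} By the Frobenius formula, $C$ has
distribution
\[
\mu(C)=\frac1{|\GL(m,q)|}\sum_{\vartheta}\frac{\vartheta(A)^2\,\overline{\vartheta(C)}}{\vartheta(1)},
\]
summed over the irreducible characters of $\GL(m,q)$. The $q-1$ linear characters
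contribute the uniform distribution $\mu_0$ on $\SL(m,q)$. Every other character has
degree at least $q^{m-1}-1$. Indeed, it is non-trivial on the group of order
$q^{m-1}$ of all $T(\phi,w)$ with fixed $\phi\ne0$, and the normaliser of that group
permutes its non-trivial linear characters transitively. Also
$\sum_\vartheta|\vartheta(A)|^2=q^m-1$, the order of the centraliser of $A$. The
Cauchy--Schwarz inequality, the orthogonality relations and \ref{F:char} now give
\[
\Bigl(\sum_C|\mu(C)-\mu_0(C)|\Bigr)^2
\le\frac1{q-1}\sum_{\vartheta(1)>1}\frac{|\vartheta(A)|^4}{\vartheta(1)^2}
\le\frac{m^2(q^m-1)}{(q-1)(q^{m-1}-1)^2}\le8m^2q^{1-m}.
\]
This error is exponentially small in $m$. So it suffices to prove the bound
$\Omega(1/m)$ when $C$ is uniform in $\SL(m,q)$.

\emph{Step 3: one good polynomial.} Let $Q$ be good and let $z$ be its companion
matrix. Choose vectors $w_1,\dots,w_m$ in turn so that
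$w_1,\dots,w_m,w_1z,\dots,w_mz$ is a basis. The vector $w_i$ is forbidden only if
$w_i(\lambda z+\lambda'I)$ lies in the span of the $2i-2$ earlier vectors for some
$(\lambda:\lambda')\in\mathbb P^1(\F_q)$. Each $\lambda z+\lambda'I$ is invertible, since $Q$ has
no root in $\F_q$. So the number of tuples is at least
\[
q^{2m^2}\prod_{j\ge1}\bigl(1-(q+1)q^{-2j}\bigr)\ge q^{2m^2}\prod_{j\ge1}(1-3\cdot4^{-j})\ge\frac3{16}\,q^{2m^2}.
\]
In such a basis the matrix of $z$ is the transpose of some $R(C,D)$, with
$\det C=\det z=1$. Each matrix arises from fewer than $q^{2m}$ tuples, because the
centraliser of $z$ lies in $\F_q[z]$. There are at most $q^{2m^2}/(q-1)$ pairs $(C,D)$.
Hence $R(C,D)$ has characteristic polynomial $Q$ with probability at least
$\frac3{16}(q-1)q^{-2m}$.

\emph{Step 4: counting.} At least $q^5-1-5(q-1)\ge q^5/2$ elements
$\alpha\in\F_{q^5}^\times$ satisfy $\alpha^{5(q-1)}\ne1$, and all have degree $5$. This
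gives at least $q^5/10$ choices for $Q_1$. Put $n=2m-5$. There are $(q^n-1)/(q-1)$
elements of $\F_{q^n}$ with a prescribed non-zero norm, and at most $2q^{n/2}$ lie in
proper subfields. So each $Q_1$ admits at least $q^n/(4m(q-1))$ choices for $Q_2$.
The required probability is thus at least $3/(640m)$.
\end{proof}

\section{\GoingDown\ algorithm}

We need the following case of the main result of Glasby, Niemeyer and Praeger. For
$q\ge4$ a bound of this kind was proved earlier in \cite{PSY}.

\begin{theorem}[{\cite[Theorem~1.3]{GNP}}]\label{thm:GNP}
Let $\mathcal C$ be a conjugacy class of ppd $5$-stingray elements in $\GL(10,q)$. Among
the pairs $(r,r')\in\mathcal C\times\mathcal C$ with $W_r\cap W_{r'}=0$, the proportion
that generate a group containing $\SL(10,q)$ exceeds $0.248$.
\end{theorem}

Let $d\ge d_0$. The algorithm has three phases.
\begin{enumerate}[label=(GD\arabic*),leftmargin=*]
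\item\label{GD1} Construct an $m$-stingray element $s$ with data $(\Psi,\Phi,A)$ by
Lemma~\ref{lem:find}.
\item\label{GD2} Draw a random $g\in G$. For $i=1,\dots,m$, form $S_1S_2$ from
$Y=\Psi g^i\Phi$ and $Z=\Psi g^{-i}\Phi$. For the first $i$ at which its characteristic
polynomial is good, put
\[
r=(s\,s^{g^i})^{q^{2m-5}-1}.
\]
\item\label{GD3} Draw a random $h\in G$, check that the matrix $\Gamma$ for $r$ and $h$
is invertible, and return $r$ and $r^h$ with their action on $U=W_r\oplus W_rh$.
\end{enumerate}

\begin{theorem}\label{thm:down}
\GoingDown\ uses three random elements, $O(d^\omega+\Mul(d)\log q)$ operations and
$O(d\log q)$ instructions. If it does not fail, it returns a decomposition
$V=U\oplus U'$ with $\dim U=10$ and two known elements of $\SL(U)\times1_{U'}$. With
probability $\Omega(1)$ it returns generators of this group.
\end{theorem}

\begin{proof}
Phase \ref{GD1} is covered by Lemma~\ref{lem:find}. For \ref{GD2}, suppose first that
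the $2m$ matrices $\Psi g^{\pm i}$ were independent and uniform. Then so would be the
matrices $\Psi g^{\pm i}\Phi$. By Proposition~\ref{prop:product}, one of the $m$ trials
would succeed with probability $\Omega(1)$. By Lemma~\ref{lem:traj}(b), the true
probability is smaller by at most $q^{(2m+1)m-d}$, which is negligible for large $d$.

Suppose that trial $i$ succeeds, and let $\alpha$ be a root of $Q_1$. By
Lemma~\ref{lem:pair}, $s\,s^{g^i}$ acts as $S_1S_2$ on a space of dimension $2m$ and
trivially on a complement. The largest divisor of $q^5-1$ composed of primes dividing
$q-1$ divides $5(q-1)$. So the order of $\alpha$ is divisible by a primitive prime
divisor $\ell$ of $q^5-1$. As $5\nmid m$, the prime $\ell$ does not divide $q^{2m-5}-1$.
Hence $r$ is a ppd $5$-stingray element, and $\det r=1$.

In \ref{GD3}, $\Gamma$ is invertible exactly when $I-YZ$ is. For independent uniform $Y$
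and $Z$ this has probability at least $1/16$. So by Lemmas~\ref{lem:traj}(b)
and~\ref{lem:pair}, the pair $(r,r^h)$ is split with probability at least
$1/16-q^{15-d}$. Conversely, a split pair has invertible $\Gamma$.

The centraliser of $r$ in $\GL(V)$ has elements of every determinant, so $r^h$ is
uniform in the $\GL(V)$-class of $r$. After a uniform simultaneous conjugation, which
affects none of the properties in question, $(r,r^h)$ is a uniform pair from that
class. Condition on the pair being split with given $U$ and $U'=E_r\cap E_{r^h}$. Its
restriction to $U$ is then uniform among the split pairs in $\mathcal C\times\mathcal C$,
for a class $\mathcal C$ as in Theorem~\ref{thm:GNP}. Split pairs satisfy
$W_r\cap W_{r'}=0$. Every generating pair is split, because it is irreducible on $U$.
So the conditional probability of generation exceeds $0.248$.

Finally, the matrices $\Psi g^{\pm i}$ and $g^{-i}\Phi$ cost $O(d^\omega+m^2d^2)$
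operations. The $m$ trials cost $m^{O(1)}\log q$ operations, as does finding the data
of $r$ in degree $2m$. These data are lifted to $V$ using the basis formed by the rows
of $\Psi$ and $\Psi g^i$, whose dual basis is $(\Phi\ \ g^{-i}\Phi)\Gamma^{-1}$. Phases
\ref{GD2} and \ref{GD3} add $O(m\log q)$ instructions. As $m\le2\log d$ and $\omega>2$,
the stated bounds follow.
\end{proof}

\section{\BaseCase\ algorithm}

\begin{theorem}\label{thm:base}
Let $2\le n<d_0$ and $\SL(n,q)\le K\le\GL(n,q)$. With $O(1)$ random elements of $K$ and
$O(\log^2q)$ operations and instructions, we can construct, with probability
$\Omega(1)$, a recognised stingray embedded $\SL(2,q)$ in $K$.
\end{theorem}

In this section all matrices have bounded size, and we evaluate every instruction.
Each element of $\SL(2,q)$ is a product of at most four elementary matrices. If $q$ is
bounded, then so is $|K|$, and $2f$ random elements are the $E_{1,2}(b_i)$ and
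$E_{2,1}(b_i)$ with probability $\Omega(1)$. So we assume that $q$ is large. There are
four phases.
\begin{enumerate}[label=(BC\arabic*),leftmargin=*]
\item\label{BC1} Find two generators of a stingray embedded $\SL(2,q)$.
\item\label{BC2} Replace them by a suitable generating pair $x,y$.
\item\label{BC3} Construct one transvection.
\item\label{BC4} Construct all transvections with the same fixed space.
\end{enumerate}
Some phases contain loops of which we bound only the expected cost, assuming that the
earlier phases have succeeded. We stop the computation at a large constant multiple
of $\log^2q$ operations. By Markov's inequality, the probability of success remains
$\Omega(1)$.

\subsection{Construction of a subgroup $\SL(2,q)$}

Call $\beta\in\F_q$ \emph{generic} if $t^2-\beta t+1$ is irreducible,
$\F_p(\beta^2)=\F_q$, and the matrices in $\SL(2,q)$ of trace $\beta$ have order more
than $5$ modulo scalars. There are $q/2-O(\sqrt q)$ generic elements.

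\begin{lemma}\label{lem:dickson}
Let $x,y\in\SL(2,q)$. If $\tr x$ is generic and $y$ does not normalise the field
$\F_q[x]$, then $\langle x,y\rangle=\SL(2,q)$.
\end{lemma}

\begin{proof}
By Dickson's theorem \cite[II.8.27]{Hup}, a proper subgroup of $\PSL(2,q)$ fixes a point
of the projective line, or normalises a maximal torus, or is $A_4$, $S_4$ or $A_5$, or
lies in a conjugate of $\PGL(2,q_0)$ for a proper subfield $\F_{q_0}$. The conditions
on $x$ leave only the normaliser of its own torus, and $y$ excludes this.
\end{proof}

For \ref{BC1}, draw random $g,h\in K$ and compute
\[
\rho=g^{(q^{n-1}-1)/(q-1)},\qquad a=\rho^{-1}\rho^h,\qquad a'=a^\rho .
\]
Check that $P=\im(a-I)$ has dimension $2$, that $F=\ker(a-I)$ is a complement to $P$,
and that $a'\in\SL(P)\times1_F$.

\begin{lemma}\label{lem:sl2}
With probability $\Omega(1)$, these tests are passed and
$\langle a,a'\rangle=\SL(P)\times1_F$.
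\end{lemma}

\begin{proof}
By \ref{F:tori}, with probability at least $1/n-o(1)$ the characteristic polynomial of
$g$ is $t-\lambda$ times an irreducible polynomial of degree $n-1$, where $\lambda\in\F_q$
and $\nu=\lambda^n/\det g\ne\pm1$. Then $\rho$ has the eigenvalue $\lambda^{n-1}$ on a line and
acts as the scalar $\lambda^{-1}\det g$ on a complementary hyperplane. So $\rho$ is a scalar
multiple of $I+(\nu-1)\phi v$ for some $\phi$ and $v$ with $v\phi=1$.

The element $\rho^h$ corresponds in the same way to a uniform pair $(\phi',v')$ with
$v'\phi'=1$. Put $\kappa=(v\phi')(v'\phi)$. With probability $1-O(1/q)$ we have
$v'\notin\langle v\rangle$ and $v'\phi\ne0$, and then $\kappa$ is uniform in $\F_q$. If
$\kappa\ne1$, then the plane $\langle v,v'\rangle$ is a complement to the common kernel of
$\phi$ and $\phi'$. Both $\rho$ and $\rho^h$ preserve the plane and act on the kernel as the
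same scalar. So $a$ is trivial on the kernel, and on the plane it has determinant $1$
and trace
\[
\nu+\nu^{-1}+(2-\nu-\nu^{-1})\kappa .
\]
As $\nu\ne1$, this trace is generic with probability $1/2-o(1)$. In that case the plane
is $P$, the kernel is $F$, and the tests are passed.

Now work on $P$. An element normalising the field $\F_q[a]$ either lies in it or has
trace $0$. If $a'$ normalised this field, it would therefore lie in it, and $\rho$ would
normalise it too. This is impossible, as the eigenvalues of $\rho$ on $P$ lie in $\F_q$
and have ratio $\nu\ne\pm1$. So Lemma~\ref{lem:dickson} applies.
\end{proof}

From now on we work with $2\times2$ matrices on $P$. By \ref{F:dixon}, after $O(\log^2q)$
operations a random element of $\SL(2,q)$ costs $O(\log q)$. For odd $q$ let
$\mathfrak s$ be the space of matrices of trace $0$, and write $z_0=z-\frac12(\tr z)I$.
The determinant is a non-degenerate quadratic form on $\mathfrak s$, and its bilinear
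form is a multiple of $\tr(ww')$.

\begin{lemma}\label{lem:comm}
Let $q$ be odd, let $z\in\GL(2,q)$ be semisimple and non-scalar, and let $g$ be uniform
in a coset of $\SL(2,q)$. Then $\tr[g,z]$ takes each value in $\F_q$, with at most two
exceptions, with probability at least $(q-1)/(q^2+q)$.
\end{lemma}

\begin{proof}
The centraliser of $z_0$ has elements of every determinant. So $z_0^g$ is uniform in
the class of $z_0$, which consists of the $q^2\pm q$ elements of $\mathfrak s$ of
determinant $\det z_0\ne0$. Write $z_0^g=\tau z_0+w$ with $w\perp z_0$. For $\tau\ne\pm1$,
the equation $\det w=(1-\tau^2)\det z_0$ has at least $q-1$ solutions in the plane
$z_0^\perp$. Finally, $z^{-1}=(\frac12(\tr z)I-z_0)/\det z$ gives
$\tr[g,z]=(\frac12(\tr z)^2+2\tau\det z_0)/\det z$.
\end{proof}

For \ref{BC2}, draw random $x,y\in\SL(2,q)$ and put $j=xy-yx$. The Cayley--Hamilton
theorem gives
\begin{equation}\label{eq:j}
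\tr j=0,\qquad\det j=2-\tr[y,x],\qquad xj=jx^{-1},\qquad yj=jy^{-1}.
\end{equation}
We require that $\det j$ is a non-square if $q$ is odd, and that $\tr x\ne0$ if $q$ is
even. The trace of $x$ is generic with probability $1/2-o(1)$, and then $y$ normalises
$\F_q[x]$ with probability $o(1)$. So by Lemmas~\ref{lem:dickson} and~\ref{lem:comm}, with
probability $\Omega(1)$ the requirement holds and $\langle x,y\rangle=\SL(2,q)$. We apply
\ref{F:dixon} again, so that all further random elements are words in $x$ and $y$.

\subsection{Construction of a transvection}

Let $e$ be the odd part of $q^2-1$. Let $\mathcal T$ be the set of $\beta\ne\pm2$ such that
the matrices in $\SL(2,q)$ of trace $\beta$ have odd order, which then divides $e$. If
$q$ is even, $\mathcal T=\F_q^\times$. If $q$ is odd, one of the two cyclic tori has order
$q\pm1\equiv2\pmod4$, and its elements of odd order give $|\mathcal T|\ge(q-3)/4$.

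The next lemma lets us subtract matrices using group operations. It is a linear form
of the square root trick of Bray \cite{Bray}, which also underlies \cite{KK,BY}.

\begin{lemma}\label{lem:sub}
Let $g_1,g_2\in\GL(2,q)$ have equal determinants, and put $c=g_1^{-1}g_2$. If
$-\tr c\in\mathcal T$, then $g_1-g_2$ is a non-zero scalar multiple of $g_1c^{(e+1)/2}$.
Moreover, $\beta+2$ is a non-zero square for every $\beta\in\mathcal T$.
\end{lemma}

\begin{proof}
The element $w=(-c)^{(e+1)/2}$ satisfies $w^2=-c$. By the Cayley--Hamilton theorem,
$I-c=(\tr w)w$ and $(\tr w)^2=2-\tr c\ne0$.
\end{proof}

Suppose that $q$ is even. Then $j\ne0$, and $j$ is invertible, since otherwise
\eqref{eq:j} would give a line invariant under $x$ and $y$. So $\tr[y,x]\in\mathcal T$, and
Lemma~\ref{lem:sub} makes known a scalar multiple of $j=xy-yx$. This element of
$\SL(2,q)$ has trace $0$ and inverts $x\ne x^{-1}$. It is therefore a transvection, and
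\ref{BC3} is complete.

For the rest of this subsection let $q$ be odd, and let bars denote images in
$\PGL(2,q)$. The involution $\bar j$ lies outside $\PSL(2,q)$. We call
$\bar w\bar j^{\,\eta}$, where $w\in\SL(2,q)$ and $\eta\in\{0,1\}$, \emph{known} if $w$ and $w^j$
are known. By \eqref{eq:j}, the elements $\bar x$, $\bar y$ and $\bar j$ are known. A product
or inverse of known elements costs $O(1)$ instructions. So we can compute in
$\PGL(2,q)$, and draw random elements from both cosets of $\PSL(2,q)$.

\begin{lemma}\label{lem:inv}
If $z\in\GL(2,q)$ is semisimple and non-scalar and $\bar z$ is known, then the involution
$\bar z_0$ can be made known with an expected $O(\log q)$ operations.
\end{lemma}

\begin{proof}
Draw random $g_1\in\SL(2,q)$ until $-\tr[g_1,z]\in\mathcal T$, and likewise
$g_2\in\SL(2,q)j$. By Lemma~\ref{lem:comm} the expected number of draws is $O(1)$. Put
$J_i=zg_i-g_iz$. By Lemma~\ref{lem:sub}, $\bar J_i$ is the image of
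$zg_i[g_i,z]^{(e+1)/2}$, so we can make it known. The product $\bar J_1\bar J_2$ lies outside
$\PSL(2,q)$ and hence has even order.

Since $z_0^2$ is scalar, $J_i=z_0g_i-g_iz_0$ anticommutes with $z_0$. So $J_1J_2$ commutes
with $z_0$, and $\bar J_1\bar J_2$ lies in the cyclic group $\F_q[z]^\times/\F_q^\times$. The only
involution in that group is $\bar z_0$. We reach it by raising $\bar J_1\bar J_2$ to the power
$e$ and then squaring repeatedly.
\end{proof}

Following \cite{BY}, consider the projective plane of $\mathfrak s$. Its non-singular points
are the involutions of $\PGL(2,q)$. Represent each line by its pole. The line through
two distinct points $\mathsf a,\mathsf b$, and also the meet of the lines with these poles,
is then represented by $\mathsf{ab}-\mathsf{ba}=2z_0$, where $z=\mathsf{ab}$.

Suppose that $\mathsf a$ and $\mathsf b$ are non-singular and known. If $z_0$ is non-singular,
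Lemma~\ref{lem:inv} makes it known. If $z_0$ is singular, then it is nilpotent, so $\bar z$
has order $p$. In that case we know an element $w\in\SL(2,q)$ with $\bar w=\bar z$, and $w^2$
is a transvection. It therefore suffices to reach a singular point by joins and
meets, stopping at the first singular point or pole that occurs.

\begin{lemma}\label{lem:transv}
For odd $q$, a transvection can be made known with probability $\Omega(1)$, using an
expected $O(\log^2q)$ operations.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:inv} to five random elements of $\SL(2,q)$, obtaining known points
$\mathsf p_1,\dots,\mathsf p_5$. A torus has at most $q+1$ elements, so $\mathsf p_i$ equals a given
point with probability $O(q^{-2})$, and lies on a given line with probability
$O(q^{-1})$. With probability $1-o(1)$, therefore, no three of the points are collinear.
Choose affine coordinates $(\mathsf x,\mathsf y)$ in which $\mathsf p_1$ and $\mathsf p_2$ are the
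horizontal and vertical directions, $\mathsf p_3=(0,0)$ and $\mathsf p_4=(1,1)$. Proper subfields
contain at most $2\sqrt q$ elements in total. So with probability $1-o(1)$, the first
coordinate $\theta$ of $\mathsf p_5$ satisfies $\F_p(\theta)=\F_q$.

Say that $\lambda\in\F_q$ is \emph{drawn} if the lines $\mathsf x=\lambda$ and $\mathsf y=\lambda$ have been
constructed. Either line yields the other by way of the diagonal $\mathsf p_3\mathsf p_4$. So
$0$, $1$ and $\theta$ can be drawn at once. If $\alpha$, $\beta$ and $\gamma$ are drawn, intersect the
line through $(0,0)$ and $(1,\alpha)$ with $\mathsf p_1\mathsf p_2$, and join the result to $(0,\beta)$.
This is the line $\mathsf y=\alpha\mathsf x+\beta$. Intersecting it with $\mathsf x=\gamma$ and joining to
$\mathsf p_1$ draws $\alpha\gamma+\beta$. These are $O(1)$ joins of distinct points and meets of
distinct lines.

A line contains at most two singular points. So one of three fixed singular points is
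affine, say $(\lambda,\lambda')$. Write $\lambda$ and $\lambda'$ as polynomials in $\theta$ over $\F_p$, as in
Remark~\ref{rem:ops}. Horner's rule, with binary expansions of the coefficients, draws
them with $O(f\log p)=O(\log q)$ joins and meets. One more meet gives the singular
point. Each step has expected cost $O(\log q)$.
\end{proof}

\subsection{Construction of the root groups}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
It remains to carry out \ref{BC4}. Choose the basis of $P$ so that the known transvection
is $u=E_{1,2}(1)$. For $g=(g_{ik})\in\SL(2,q)$ and $c=g^{-1}ugu$ we have
\[
ugu-g=\mat{g_{21}}{g_{21}+\tr g}0{g_{21}},\qquad 2-\tr c=\det(ugu-g)=g_{21}^2 .
\]
If $g_{21}^2-2\in\mathcal T$, then Lemma~\ref{lem:sub} shows that
\[
\bigl(gc^{(e+1)/2}\bigr)^{p+1}=E_{1,2}(1+\tr g/g_{21});
\]
the exponent $p+1$ removes a possible sign. By the same lemma, at least $|\mathcal T|$
non-zero values of $g_{21}$ qualify. For uniform $g$ with a given $g_{21}\ne0$, the trace is
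uniform. So a random $g$ produces any given $E_{1,2}(\lambda)$ with probability $\Omega(1/q)$.

At least half of $\F_q$ lies outside any proper $\F_p$-subspace. After an expected $O(f)$
draws, each of cost $O(\log q)$, we thus know $E_{1,2}(\lambda_i)$ for an $\F_p$-basis
$\lambda_1,\dots,\lambda_f$. By Remark~\ref{rem:ops}, every $E_{1,2}(\lambda)$ is now cheap. For a known $g$
with $g_{21}\ne0$, the matrix $E_{1,2}(-g_{11}/g_{21})\,g\,E_{1,2}(-g_{22}/g_{21})$ is
antidiagonal. Conjugating by it shows that every $E_{2,1}(\lambda)$ is cheap. Hence so is every
element of $\SL(P)\times1_F$.
\end{proof}

\section{\GoingUp\ algorithm}

\begin{hypothesis}\label{hyp}
In this section $d\ge3$, $\SL(V)\le G\le\GL(V)$, and $H=\SL(P)\times1_F$ is a recognised
subgroup, where $V=P\oplus F$ and $\dim P=2$.
\end{hypothesis}

\begin{theorem}\label{thm:up}
With three random elements of $G$ we can, with probability $\Omega(1)$, find a basis of $V$
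and make the corresponding standard generators known. This takes
$O(d^\omega+(d+f)\log q)$ operations and $O((d+f)\log q)$ instructions.
\end{theorem}

We first construct all transvections with a given fixed hyperplane, as products of
conjugates under one element that preserves the hyperplane. A similar device is used
in \cite{KS}. We then use one of these transvections to turn a companion matrix into a
monomial matrix, much as in pole assignment in linear control theory. The phases are
as follows.
\begin{enumerate}[label=(GU\arabic*),leftmargin=*]
\item\label{GU1} Find a form $\phi$ and independent $u,u_1\in N=\ker\phi$ such that all
$T(\phi,\lambda u)$ and $T(\phi,\lambda u_1)$ are cheap.
\item\label{GU2} Construct an element that fixes $\phi$ and $\langle u\rangle$, and for which $u_1$
is a cyclic vector on $N/\langle u\rangle$.
\item\label{GU3} Construct a basis and a monomial matrix permuting it cyclically.
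\item\label{GU4} Assemble the standard generators.
\end{enumerate}

\subsection{Transvections with a common fixed hyperplane}

As $d\ge3$, the group $\SL(V)$ is transitive on the pairs $(\psi,w)$ of a non-zero form and a
non-zero vector with $w\psi=0$. So a uniform element of $G$ maps a given pair to a uniform
one.

For \ref{GU1}, conjugate a transvection in $H$ by a random element, obtaining a known
element $T(\psi,w)$. Let $u$ be the component of $w$ in $P$, and require that $u\psi\ne0$. The
probability that $w$ lies in neither $P$ nor $F$ is $(q^2-1)(q^{d-2}-1)/(q^d-1)\ge3/8$. In
that case $u$ and $w$ are independent, so $u\psi\ne0$ with probability at least $1/2$.

Let $\phi$ be a form with kernel $N=\langle u\rangle\oplus F$, and put $u_1=u+(u\psi)w\in N$. Since
$w\psi=0\ne u\psi$, the vectors $u$ and $u_1$ are independent. The elements $T(\phi,\lambda u)$ lie in
$H$. As $w\phi=0$, conjugation by $T(\psi,w)$ maps them to the $T(\phi,\lambda u_1)$. So both families
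are cheap.

For \ref{GU2}, draw a random $g\in G$ and put $\phi'=g^{-1}\phi$ and $u'=ug$. Require that
$\alpha=u\phi'$ and $\beta=u'\phi$ are non-zero. Now $\beta\ne0$ with probability at least $1/2$. Then
$u$ and $u'$ are independent, so $\alpha\ne0$ with conditional probability at least $1/2$. Put
\[
h_1=T(\phi,-u/\alpha),\qquad h_2=T(\phi',u'/\beta)=T(\phi,u/\beta)^g,\qquad c=gh_1h_2 .
\]
The element $c$ is cheap, and we make it known and compute its matrix. We have
$h_1^{-1}\phi'=\phi'+\phi$ and $h_2^{-1}(\phi'+\phi)=\phi$, as well as $u'h_1h_2=-(\beta/\alpha)u$. Thus $c$
fixes $\phi$ and $\langle u\rangle$.

\begin{lemma}\label{lem:horner}
With probability at least $1/2$, the vectors $u,u_1,u_1c,\dots,u_1c^{d-3}$ form a basis of
$N$. In that case any $T(\phi,w)$ with $w\in N$ can be made known with $O(d^\omega+d\log q)$
operations and $O(d\log q)$ instructions.
\end{lemma}

\begin{proof}
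Condition on $\phi'$, $u'$ and $\det g$, which determine $h_1$ and $h_2$. Then $g$, and hence
$c$, is uniform in a right coset of the stabiliser of $(\phi,u)$ in $\SL(V)$. This stabiliser
induces $\SL(N/\langle u\rangle)$. So the map induced by $c$ on $N/\langle u\rangle$ is uniform in a
coset of that group, and Lemma~\ref{lem:traj}(a) gives the first claim.

Using \ref{F:lin}, write $w=\lambda u+\sum_{i=0}^{d-3}\lambda_iu_1c^i$. Start with $y=I$, and for
$i=d-3,\dots,0$ replace $y$ by $y^c\,T(\phi,\lambda_iu_1)$. Since $T(\phi,w')^c=T(\phi,w'c)$, the
final value satisfies $y\,T(\phi,\lambda u)=T(\phi,w)$. This uses $d-1$ cheap elements and $O(d)$
further instructions.
\end{proof}

\subsection{Construction of the standard generators}

For \ref{GU3}, draw a new random $g\in G$. Require that $\phi,g\phi,\dots,g^{d-1}\phi$ are
independent and that $\kappa=ug\phi\ne0$. By Lemma~\ref{lem:traj}(a) this has probability at
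least $1/4$. Let $v_d$ be the vector with
\[
v_dg^i\phi=0\quad(0\le i\le d-2),\qquad v_dg^{d-1}\phi=1,
\]
and put $v_i=v_dg^{d-i}$. The matrix $(v_dg^{i+k}\phi)_{0\le i,k<d}$ has ones on the
antidiagonal and zeros above it, so $v_1,\dots,v_d$ is a basis. In this basis $\phi$ is the
first coordinate and $N=\langle v_2,\dots,v_d\rangle$. All this costs $O(d^\omega)$ operations by
\ref{F:lin}. Define $z$ by
\[
v_1z=(-1)^{d-1}(\det g)\,v_d,\qquad v_iz=v_{i-1}\quad(i\ge2).
\]
Then $z$ and $g$ have the same determinant and agree on $N$. Hence $zg^{-1}=T(\phi,w)$ with
$w=v_1zg^{-1}-v_1\in N$, and Lemma~\ref{lem:horner} makes $z$ known.

\begin{proof}[Proof of Theorem~\ref{thm:up}]
It remains to carry out \ref{GU4}. The form $\phi_2=z\phi$ is the second coordinate, and
$u\phi_2=ug\phi=\kappa$. If $w\phi_2=0$, then $T(\phi_2,w)=z\,T(\phi,wz)\,z^{-1}$. So two more uses of
Lemma~\ref{lem:horner} make known the elements
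\[
k=T(\phi_2,v_2-u/\kappa)\qquad\text{and}\qquad E_{2,1}(-1)=T(\phi_2,-v_1).
\]
The element $k$ fixes $\phi$ and maps $u$ to $\kappa v_2$. Therefore every
$E_{1,2}(\lambda)=T(\phi,\lambda u/\kappa)^k$ is cheap. The element
$\sigma=E_{1,2}(1)E_{2,1}(-1)E_{1,2}(1)$ maps $v_1$ to $v_2$ and $v_2$ to $-v_1$, and fixes the other
basis vectors. So every $E_{2,1}(\lambda)=E_{1,2}(-\lambda)^\sigma$ is cheap as well. The $2f$
elementary standard generators thus cost $O(f\log q)$.

For $1\le i<d$, the element $\sigma_i=z^{i-1}\sigma^{-1}z^{1-i}$ maps $v_i$ to $-v_{i+1}$ and $v_{i+1}$ to
$v_i$, and fixes the other basis vectors. Comparing with Definition~\ref{def:std} gives
\[
z_1=\sigma_1\sigma_2\cdots\sigma_{d-1}=(\sigma^{-1}z)^{d-1}z^{1-d},\qquad z_2=\sigma z_1 .
\]
Altogether we have used Lemma~\ref{lem:horner} three times, and $O(1)$ further operations
with $d\times d$ matrices.
\end{proof}

\section{Complexity}

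\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:test}]
By Theorems~\ref{thm:down}, \ref{thm:base} and~\ref{thm:up} and by \ref{F:dixon}, each stage
of a run succeeds with probability $\Omega(1)$, given that the earlier ones have. So
$O(\log(2/\epsilon))$ independent runs suffice, and we return the output of the first run
that does not fail.

A run draws $O(1)$ random elements of $G$, and at most six if $d\ge d_0$. Setting up random
elements in degree $10$ costs $O(\log^2q)$ operations and instructions. Adding the bounds
of the three theorems, and using $f\le\log q$, gives \eqref{eq:main} and the stated length.

Now let $G\le\GL(d,q)$ be arbitrary. The hypothesis $\SL(d,q)\le G$, the generation of
subgroups and the quality of the random elements were used only to estimate
probabilities. The identities in \GoingDown\ and \GoingUp\ follow from the tests that are
performed. In \BaseCase\ every instruction is evaluated, so the elementary matrices it
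produces are checked directly. Hence any output evaluates to the standard generators.
These generate $\SL(d,q)$, so an output proves that $G$ contains $\SL(d,q)$.
\end{proof}

One might hope to remove the term $\log^2q$ from \eqref{eq:main}. This is impossible in
general when the basis $(b_i)$ is prescribed. In fixed characteristic the term is within a
factor $O(\log\log q)$ of best possible.

\begin{proposition}
Fix $p$ and $|X|$, and let $f$ be large. For at least half of the ordered $\F_p$-bases
$(b_i)$ of $\F_q$, every MSLP from $X$ to standard generators, with respect to any basis of
$V$, has length $\Omega(\log^2q/\log\log q)$.
\end{proposition}

\begin{proof}
Let $L\ge\max(f,|X|)$. An instruction creates at most one new element, a product or inverse
of earlier ones. So there are at most $(2(2L)^2)^L(2L)^f\le(2L)^{4L}$ tuples of $f$ elements
that are computed by a single MSLP of length at most $L$. A tuple conjugate to
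$(E_{1,2}(b_i))_i$ determines $(b_i)$ up to a common scalar. Hence at most $q(2L)^{4L}$ bases
admit an MSLP of length at most $L$. There are more than $q^f/4$ ordered bases. For
$L=\lfloor\gamma f^2/\log f\rfloor$, with $\gamma>0$ a small constant, fewer than half of them admit one.
\end{proof}

\begin{remark}
We do not know whether the term $\log^2q$ can be lowered when $q$ is a large prime, and we
have not treated the other classical groups. Our bounds are asymptotic. We have not
optimised $d_0$ or the probability that a run succeeds, and the algorithm has not been
implemented.
\end{remark}

\end{document}
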